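\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak H}
\newcommand{\D}{\mathrm d}
\newcommand{\K}{\mathcal E_{\rm kin}}
\newcommand{\Q}{\mathcal E_{\rm pot}}
\newcommand{\EH}{\mathcal E_H}
\newcommand{\FT}{\mathcal F_T}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Thermal ground states of gravitational Hartree systems]
{Thermal ground states of gravitational Hartree systems: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
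We give a short proof of the theorem of Aki, Dolbeault and Sparber on the existence, stability and purity of free energy minimizers in the gravitational Hartree model. A scaling inequality, averaged over the translates of one cut-off function, shows that an almost minimizing state has almost all of its mass in a single ball. Compactness then follows from Rellich's theorem. For the entropy $-\tr\rho^p$, the maximal temperature is finite exactly when $p\le5/3$. We also show that a mixed minimizer can coexist with the pure one at the critical temperature, which corrects the original statement at that one temperature.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{gravitational Hartree system at positive temperature}, a mean-field model for boson stars. Its states are nonnegative trace class operators on $L^2(\R^3)$. We write such an operator, its density and its potential as
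\[
\rho=\sum_{j\ge1}\lambda_j\,\proj{\psi_j}\,,\qquad
n_\rho=\sum_{j\ge1}\lambda_j\,|\psi_j|^2\,,\qquad
V_\rho=n_\rho*|\cdot|^{-1}\,,
\]
where $\lambda_1\ge\lambda_2\ge\dots>0$ is a finite or infinite sequence and the $\psi_j$ are orthonormal. A state is \emph{pure} if it has rank one, and \emph{mixed} if it has higher rank. With
\[
\K[\rho]=\sum_j\lambda_j\,\|\nabla\psi_j\|_{L^2}^2\,,\qquad
\Q[\rho]=\frac12\iint\frac{n_\rho(x)\,n_\rho(y)}{|x-y|}\,\D x\,\D y\,,
\]
the \emph{Hartree energy} and the \emph{free energy} at temperature $T\ge0$ are
\[
\EH[\rho]=\K[\rho]-\Q[\rho]\,,\qquad \FT[\rho]=\EH[\rho]+T\tr\beta(\rho)\,.
\]
Throughout the paper, $\beta$ satisfies the assumptions of \cite{ADS}:
\begin{itemize}
\item[($\beta$1)] $\beta\in C^1([0,\infty))$ is strictly convex,
\item[($\beta$2)] $\beta(0)=\beta'(0)=0$, so that $\beta>0$ on $(0,\infty)$,
\item[($\beta$3)] $s\,\beta'(s)\le3\,\beta(s)$ for all $s>0$.
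\end{itemize}
Minimizers of $\FT$ at fixed mass $\tr\rho$ are stationary solutions of
\begin{equation}\label{flow}
i\,\partial_t\rho=[H_\rho,\rho]\,,\qquad H_\rho:=-\Delta-V_\rho\,.
\end{equation}

At zero temperature the minimization problem was solved by Lieb \cite{Lieb}, and compactness of minimizing sequences is due to Lions \cite{Lions}. Aki, Dolbeault and Sparber \cite{ADS} treated $T>0$ by concentration-compactness for operators, following \cite{DFL,LeLe}. They establish sub-additivity and strict monotonicity of the infimum in the mass, then a decay estimate for minimizers, and from it a binding inequality. That inequality applies only to masses for which minimizers exist, so two profiles must be extracted from a minimizing sequence before dichotomy can be excluded. We know of no other proof. Choi, Hong and Seok \cite{CHS} take the result as their starting point for the semi-classical limit. Our aim is to prove it without any of these steps.

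\medskip To state the theorem, let $\A$ be the set of states with finite kinetic energy and let $\A_M=\{\rho\in\A:\tr\rho=M\}$. Distances are measured by $\|\gamma\|_\A=\|\gamma\|_1+\|\sqrt{-\Delta}\,\gamma\,\sqrt{-\Delta}\|_1$, where $\|\cdot\|_1$ is the trace norm. We set
\[
i_{M,T}:=\inf_{\rho\in\A_M}\FT[\rho]
\]
and write $\mathfrak M_M$ for the set of minimizers. The \emph{maximal} and \emph{critical temperatures} are
\begin{align*}
T^*&:=\sup\{T\ge0\,:\,i_{M,T}<0\}\,,\\
T_c&:=\sup\{T\ge0\,:\,i_{M,\tau}=i_{M,0}+\tau\,\beta(M)\ \text{for all }\tau\in[0,T]\}\,.
\end{align*}

\begin{theorem}\label{main}
Assume ($\beta$1)--($\beta$3) and let $M>0$. Then $0<T^*\le\infty$, and:
\begin{itemize}
\item[(i)] If $0\le T<T^*$, then $i_{M,T}$ is attained. If $0<T<T^*$, every minimizer satisfies
\[
\rho=(\beta')^{-1}\big((\mu-H_\rho)_+/T\big)\quad\text{for some }\mu<0\,.
\]
\item[(ii)] If $0\le T<T^*$, then $\mathfrak M_M$ is orbitally stable for \eqref{flow}.
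\item[(iii)] We have $0<T_c<\infty$, and there is a pure minimizer if and only if $T\in[0,T_c]$. All minimizers are pure if $T<T_c$, and all are mixed if $T>T_c$.
\item[(iv)] For $\beta(s)=s^p$, $1<p\le3$, we have $T^*<\infty$ if and only if $p\le5/3$.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{ADS} with two differences. First, (iv) is obtained there only for $p<7/5$. (That $T^*=\infty$ for $p>5/3$ can also be deduced from \cite{CHS} by scaling out Planck's constant.) Second, the wording of (iii) in \cite{ADS} says in addition that \emph{every} minimizer is pure at $T=T_c$. We do not prove this, because it is false under ($\beta$1)--($\beta$3): see Proposition~\ref{coexist}.
\end{remark}

The proof rests on one observation. By ($\beta$3) and scaling, a state which has a fraction $\theta$ of the mass $M$ has free energy at least $\theta^3\,i_{M,T}$. Cutting a state into pieces of size $R$ costs $O(1/R)$. If the state is almost minimizing and $i_{M,T}<0$, then the cubes of the mass fractions of its pieces must add up to almost one, so a single piece holds almost all the mass. Vanishing and dichotomy are thus excluded by the same explicit inequality, Proposition~\ref{conc}. Theorem~\ref{main} then needs only textbook tools: Hardy's and Jensen's inequalities, Rellich's theorem, and basic spectral theory including the levels of hydrogen. It uses neither the Brezis--Lieb lemma, nor the Hardy--Littlewood--Sobolev and Lieb--Thirring inequalities, nor Lieb's uniqueness theorem.

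Several ingredients are borrowed. Scaling in the mass is a classical way to prevent splitting, see \cite{Lions} and, for the Vlasov--Poisson system, Guo and Rein \cite{GR}. The scaling used here appears for $\beta(s)=s^p$ in the last section of \cite{ADS}, where it is not applied to compactness. Averaging a cut-off over translations is the sliding method of Conlon, Lieb and Yau \cite{CLY}. The kernel of $\sqrt\rho$ is used as an $H^1$ function in \cite{FLSS}. Our arguments for the Euler--Lagrange equation, the sign of $\mu$ and the positivity of $T_c$ follow the ideas of \cite{ADS}, and stability is obtained as in Cazenave and Lions \cite{CL}.

\medskip Section~\ref{sec:basic} contains elementary bounds, the scaling inequality and the self-consistent equation. The concentration inequality is proved in Section~\ref{sec:conc} and gives (i) and (ii) in Section~\ref{sec:exist}. Sections~\ref{sec:crit} and~\ref{sec:max} prove (iii) and (iv). Section~\ref{sec:concl} discusses what happens at $T=T_c$.

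\section{Elementary properties of the free energy}\label{sec:basic}

\subsection{Lower bound and continuity}

Let $\rho,\sigma\in\A$. Testing against bounded functions gives $\|n_\rho-n_\sigma\|_{L^1}\le\|\rho-\sigma\|_1$. Hardy's inequality gives $\int|x-y|^{-2}\,n_\rho(x)\,\D x\le4\,\K[\rho]$ for every $y$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
\|V_\rho-V_\sigma\|_{L^\infty}^2\le4\,\|\rho-\sigma\|_1\,\big(\K[\rho]+\K[\sigma]\big)\,.
\end{equation}
Taking $\sigma=0$, we obtain for $\rho\in\A_M$
\begin{equation}\label{apriori}
\Q[\rho]\le M^{3/2}\,\K[\rho]^{1/2}\,,\qquad\text{and thus}\quad \K[\rho]\le\Q[\rho]\le M^3\quad\text{if }\FT[\rho]\le0\,.
\end{equation}
In particular $i_{M,T}\ge-M^3/4$.

The next lemma collects what we need about the entropy. Part (b) is Klein's inequality, and (c) is a case of the Brown--Kosaki inequality \cite{BK}, used for localization in \cite{DFL,ADS}.

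\begin{lemma}\label{entropy}
Let $\rho,\sigma\in\A_M$ and let $\chi:\R^3\to[0,1]$ be measurable. Then
\begin{itemize}
\item[(a)] $0<\tr\beta(\rho)\le\beta(M)$, with equality exactly for pure states,
\item[(b)] $\tr\beta(\sigma)-\tr\beta(\rho)\le\tr\big(\beta'(\sigma)(\sigma-\rho)\big)$,
\item[(c)] $\tr\beta(\chi\rho\chi)\le\tr\big(\chi\,\beta(\rho)\,\chi\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\beta(s)/s$ is strictly increasing. Since $\beta(0)=0$, Jensen's inequality gives $\beta(\langle f,\rho f\rangle)\le\langle f,\beta(\rho)f\rangle$ whenever $\|f\|_{L^2}\le1$. Summing this over $f=\chi f_j$, where $(f_j)$ is an orthonormal eigenbasis of $\chi\rho\chi$, proves (c). If instead $(f_j)$ is an orthonormal eigenbasis of $\sigma$, with eigenvalues $s_j$, then
\[
\beta(s_j)-\langle f_j,\beta(\rho)f_j\rangle\le\beta(s_j)-\beta(\langle f_j,\rho f_j\rangle)\le\beta'(s_j)\,\langle f_j,(\sigma-\rho)f_j\rangle\,,
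\]
and summing proves (b).
\end{proof}

From $\Q[\rho]-\Q[\sigma]=\frac12\int(V_\rho-V_\sigma)(n_\rho+n_\sigma)$ and from (b) we get, on $\A_M$,
\begin{equation}\label{cont}
|\Q[\rho]-\Q[\sigma]|\le M\,\|V_\rho-V_\sigma\|_{L^\infty}\,,\qquad
|\tr\beta(\rho)-\tr\beta(\sigma)|\le\beta'(M)\,\|\rho-\sigma\|_1\,.
\end{equation}
So $\FT$ is uniformly continuous on bounded subsets of $\A_M$. By (a) we also have
\begin{equation}\label{lip}
0\le\mathcal F_{T'}[\rho]-\FT[\rho]\le(T'-T)\,\beta(M)\qquad\text{for }T\le T'\,,\ \rho\in\A_M\,,
\end{equation}
so $T\mapsto i_{M,T}$ is continuous and non-decreasing.

\subsection{Scaling}

For $\lambda>0$, the unitary dilation $U_\lambda f=\lambda^{3/2}f(\lambda\,\cdot)$ satisfies
\begin{equation}\label{dilation}
\FT[U_\lambda\rho\,U_\lambda^*]=\lambda^2\,\K[\rho]-\lambda\,\Q[\rho]+T\tr\beta(\rho)\,.
\end{equation}
Taking $\lambda$ small shows that $i_{M,0}<0$. By \eqref{lip}, it follows that $T^*>0$ and that $i_{M,T}<0$ for all $T\in[0,T^*)$.

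\begin{lemma}\label{scaling}
If $\sigma\in\A$ has mass $m\le M$, then $\FT[\sigma]\ge(m/M)^3\,i_{M,T}$.
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $\lambda=M/m\ge1$. The state $\lambda\,U_\lambda\sigma\,U_\lambda^*$ has mass $M$ and Hartree energy $\lambda^3\,\EH[\sigma]$. By ($\beta$3), $\beta(s)/s^3$ is non-increasing, so $\beta(\lambda s)\le\lambda^3\beta(s)$. Hence $i_{M,T}\le\FT[\lambda\,U_\lambda\sigma\,U_\lambda^*]\le\lambda^3\,\FT[\sigma]$.
\end{proof}

\subsection{The self-consistent equation}

Since $V_\rho$ is bounded, $H_\rho$ is self-adjoint on $H^2(\R^3)$. Traces involving $H_\rho$ are understood in the sense of quadratic forms.

\begin{proposition}\label{EL}
Let $T\ge0$ and $\rho\in\mathfrak M_M$. There is $\mu\le3\,i_{M,T}/M$ such that
\[
H_\rho\,\psi_j=\big(\mu-T\beta'(\lambda_j)\big)\,\psi_j\quad\text{for all }j\,,\qquad T\,\beta'(\rho)=(\mu-H_\rho)_+\,.
\]
\end{proposition}

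\begin{proof}
Set $W=H_\rho+T\beta'(\rho)$ and $\mu=\tr(W\rho)/M$. For $\sigma\in\A_M$ and $0<t<1$, let $\gamma_t=\rho+t\,(\sigma-\rho)$. By Lemma~\ref{entropy}(b),
\[
0\le\FT[\gamma_t]-\FT[\rho]\le t\,\tr\big((H_\rho+T\beta'(\gamma_t))(\sigma-\rho)\big)+O(t^2)\,.
\]
As $t\to0$, $\beta'(\gamma_t)\to\beta'(\rho)$ in operator norm, because $\beta'$ is a uniform limit of polynomials on $[0,M]$. Thus $\tr(W\sigma)\ge M\mu$, and taking $\sigma$ pure gives $W\ge\mu$. Since $\sum_j\lambda_j\langle\psi_j,(W-\mu)\psi_j\rangle=0$, we get $W\psi_j=\mu\psi_j$, which is the first identity. The second one follows on the closed span of the $\psi_j$. On its orthogonal complement $\ker\rho$ we have $H_\rho=W\ge\mu$, so both sides vanish there.

Finally, \eqref{dilation} is minimal at $\lambda=1$, so $\Q[\rho]=2\,\K[\rho]$. Hence $\tr(H_\rho\,\rho)=\K[\rho]-2\,\Q[\rho]=3\,\EH[\rho]$, and ($\beta$3) gives $M\mu=3\,\EH[\rho]+T\tr(\rho\,\beta'(\rho))\le3\,i_{M,T}$.
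\end{proof}

\section{The concentration inequality}\label{sec:conc}

Let $m_R[\rho]:=\sup_{a\in\R^3}\int_{B(a,R)}n_\rho\,\D x$ be the largest mass carried by a ball of radius $R$.

\begin{proposition}\label{conc}
Let $0\le T<T^*$ and $R\ge2$. If $\rho\in\A_M$ and $\FT[\rho]\le0$, then
\[
|i_{M,T}|\,\Big(1-\frac{m_R[\rho]^2}{M^2}\Big)\le\FT[\rho]-i_{M,T}+\frac CR\,,\qquad C:=24\,(M+M^2+M^3)\,.
\]
\end{proposition}

\begin{proof}
For $a\in\R^3$, define
\[
\chi_a(x)=\min\{1,(R-|x-a|)_+\}\,,\qquad\rho_a=\chi_a\,\rho\,\chi_a\,,\qquad\D\nu(a)=\|\chi_0\|_{L^2}^{-2}\,\D a\,,
\]
so that $\int\chi_a(x)^2\,\D\nu(a)=1$ for every $x$. Since $\|\chi_0\|_{L^2}^2\ge\frac{4\pi}3(R/2)^3$, we have
\begin{equation}\label{shell}
\nu\{a:R-\ell<|x-a|<R\}\le24\,\ell/R\qquad\text{for all }\ell>0\,.
\end{equation}
We integrate each term of $\FT[\rho_a]$ with respect to $\nu$. For the entropy, Lemma~\ref{entropy}(c) gives
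\[
\int\tr\beta(\rho_a)\,\D\nu\le\tr\beta(\rho)\,.
\]
For the kinetic energy, expand $|\nabla(\chi_a\psi_j)|^2$. The cross term disappears because $\int\chi_a\nabla\chi_a\,\D\nu=0$, and $\int|\nabla\chi_a|^2\,\D\nu\le24/R$ by \eqref{shell}. Hence
\[
\int\K[\rho_a]\,\D\nu\le\K[\rho]+\frac{24\,M}R\,.
\]
For the potential energy, note that
\[
1-\int\chi_a(x)^2\chi_a(y)^2\,\D\nu=\int\chi_a(x)^2\big(1-\chi_a(y)^2\big)\,\D\nu\le\frac{24}R\,\big(1+|x-y|\big)\,,
\]
since the last integrand vanishes unless $R-1-|x-y|<|x-a|<R$. Multiplying by $n_\rho(x)\,n_\rho(y)/(2|x-y|)$ and integrating, we find
\[
\int\Q[\rho_a]\,\D\nu\ge\Q[\rho]-\frac{24}R\,\Big(\Q[\rho]+\frac{M^2}2\Big)\,.
\]
As $\Q[\rho]\le M^3$ by \eqref{apriori}, these three bounds give $\int\FT[\rho_a]\,\D\nu\le\FT[\rho]+C/R$.

On the other hand, $\tr\rho_a\le m_R[\rho]$, $\int\tr\rho_a\,\D\nu=M$ and $i_{M,T}<0$. So Lemma~\ref{scaling} gives
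\[
\int\FT[\rho_a]\,\D\nu\ge\frac{i_{M,T}}{M^3}\int(\tr\rho_a)^3\,\D\nu\ge i_{M,T}\,\frac{m_R[\rho]^2}{M^2}\,.
\]
Comparing the two estimates and subtracting $i_{M,T}$ proves the claim.
\end{proof}

\section{Existence and stability below $T^*$}\label{sec:exist}

Together with Proposition~\ref{EL}, the next result proves Theorem~\ref{main}(i).

\begin{proposition}\label{compact}
Let $0\le T<T^*$. After translations, every minimizing sequence $(\rho_k)\subset\A_M$ has a subsequence which converges in $\|\cdot\|_\A$ to a minimizer.
\end{proposition}

\begin{proof}
\emph{Step 1: Tightness.} We may assume $\FT[\rho_k]\le0$. By Proposition~\ref{conc},
\[
\limsup_{k\to\infty}\big(M-m_R[\rho_k]\big)\le C'/R\quad\text{for all }R\ge2\,,\qquad C':=CM/|i_{M,T}|\,.
\]
Fix $R_0\ge2$ with $C'/R_0<M/2$, and translate $\rho_k$ so that $B(0,R_0)$ carries more than half of its mass for large $k$. If $R\ge R_0$, any ball of radius $R$ carrying more than half of the mass meets $B(0,R_0)$, and so lies in $B(0,3R)$. Therefore
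\begin{equation}\label{tight}
\limsup_{k\to\infty}\int_{|x|>3R}n_{\rho_k}\,\D x\le C'/R\qquad\text{for all }R\ge R_0\,.
\end{equation}

\emph{Step 2: Convergence.} We identify Hilbert--Schmidt operators with their kernels in $L^2(\R^6)$. The kernel of $A_k=\sqrt{\rho_k}$ satisfies $A_k(y,x)=\overline{A_k(x,y)}$ and
\[
\int|A_k(x,y)|^2\,\D y=n_{\rho_k}(x)\,,\qquad\|\nabla_xA_k\|_{L^2}^2=\|\nabla_yA_k\|_{L^2}^2=\K[\rho_k]\le M^3\,.
\]
Thus $(A_k)$ is bounded in $H^1(\R^6)$, and $(|A_k|^2)$ is tight by \eqref{tight} and symmetry. By Rellich's theorem, a subsequence converges to some $A$, weakly in $H^1(\R^6)$ and strongly in $L^2(\R^6)$. The operator $A$ is nonnegative, $\rho:=A^2$ belongs to $\A_M$, and $\|\rho_k-\rho\|_1\to0$.

By \eqref{hardy} and \eqref{cont}, the potential energy and the entropy converge. Also $\K[\rho]=\|\nabla_xA\|_{L^2}^2\le\liminf\K[\rho_k]$. Hence $i_{M,T}\le\FT[\rho]\le\lim\FT[\rho_k]=i_{M,T}$. So $\rho$ is a minimizer and $\K[\rho_k]\to\K[\rho]$, which makes the convergence of $\nabla_xA_k$ strong. Then $B_k=\sqrt{-\Delta}\,A_k$ converges to $\sqrt{-\Delta}\,A$ in Hilbert--Schmidt norm, and $\sqrt{-\Delta}\,\rho_k\sqrt{-\Delta}=B_kB_k^*$ converges to $\sqrt{-\Delta}\,\rho\,\sqrt{-\Delta}$ in trace norm.
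\end{proof}

We turn to the dynamics. The Cauchy theory is classical (see e.g.\ \cite{Ca}), and we recall the argument. With $\rho=\sum_j\proj{u_j}$, equation \eqref{flow} is the system
\[
i\,\partial_tu=-\Delta u-Vu\,,\qquad V=|u|^2*|\cdot|^{-1}\,,\qquad u=(u_j)\in X:=H^1(\R^3;\ell^2)\,.
\]
Hardy's inequality bounds the $W^{1,\infty}$ norm of $(f\cdot\bar g)*|\cdot|^{-1}$ by a multiple of $\|f\|_X\|g\|_X$. So $u\mapsto Vu$ is Lipschitz on bounded subsets of $X$, and Picard iteration gives a unique local solution, with $e^{-it\Delta}u$ of class $C^1$ in $X$. As $V$ is real, the products $\langle u_j,u_l\rangle$ are constant, and hence so are the nonzero eigenvalues of $\rho$. Both $\K$ and $\Q$ have time derivative $2\,\mathrm{Re}\,\langle\nabla u,i\nabla(Vu)\rangle$. Thus the mass and $\FT$ are conserved, and the solution is global by \eqref{apriori}.

With distances taken in $\|\cdot\|_\A$, Theorem~\ref{main}(ii) is the following statement.

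\begin{corollary}
Let $0\le T<T^*$ and $\varepsilon>0$. There is $\delta>0$ such that every solution of \eqref{flow} with $\rho(0)\in\A_M$ and $\dist(\rho(0),\mathfrak M_M)\le\delta$ satisfies $\dist(\rho(t),\mathfrak M_M)\le\varepsilon$ for all $t$.
\end{corollary}

\begin{proof}
Otherwise there are solutions $\rho_k$ and times $t_k$ with $\dist(\rho_k(0),\mathfrak M_M)\to0$ and $\dist(\rho_k(t_k),\mathfrak M_M)>\varepsilon$. The set $\mathfrak M_M$ is bounded by \eqref{apriori}, so uniform continuity gives $\FT[\rho_k(t_k)]=\FT[\rho_k(0)]\to i_{M,T}$. Since $\mathfrak M_M$ and the norm are translation invariant, this contradicts Proposition~\ref{compact}.
\end{proof}

\section{The critical temperature}\label{sec:crit}

We use the following standard facts \cite[Sections XIII.1, XIII.4, XIII.12]{RS}. If $V$ is real, bounded and tends to zero at infinity, the negative min-max values of $-\Delta-V$ are eigenvalues, and the lowest of these is simple. Each min-max value is a $1$-Lipschitz function of $V\in L^\infty$.

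These facts apply to $V_\rho$, which by \eqref{hardy} is a uniform limit of potentials of compactly supported densities. Let $e_1(\rho)\le e_2(\rho)$ be the first two min-max values of $H_\rho$.

\begin{lemma}\label{gap}
Let $0\le T_k\to T<T^*$, and suppose that each $\mathcal F_{T_k}$ has a mixed minimizer. Then $\FT$ has a minimizer $\rho$ with
\[
e_2(\rho)<0\qquad\text{and}\qquad0<e_2(\rho)-e_1(\rho)\le T\,\beta'(M)\,.
\]
In particular, $T>0$.
\end{lemma}

\begin{proof}
Let $\rho_k$ be the mixed minimizers and $\mu_k$ their multipliers. Since $\rho_k$ has rank at least two, Proposition~\ref{EL} gives
\[
\mu_k-T_k\,\beta'(M)\le e_1(\rho_k)\le e_2(\rho_k)\le\mu_k\le3\,i_{M,T_k}/M\,.
\]
By \eqref{lip}, $(\rho_k)$ is a minimizing sequence for $\FT$. By Proposition~\ref{compact} we may assume that it converges to a minimizer $\rho$, and then $e_j(\rho_k)\to e_j(\rho)$ by \eqref{hardy}. Hence $e_2(\rho)-e_1(\rho)\le T\beta'(M)$ and $e_2(\rho)\le3\,i_{M,T}/M<0$. The gap is positive because the lowest eigenvalue is simple.
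\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Lemma~\ref{gap}, there is $T_1\in(0,T^*)$ such that all minimizers are pure for $T\in[0,T_1]$. In particular $\EH$ has a pure minimizer. So the minimum of $\FT$ over pure states is attained and equals $i_{M,0}+T\beta(M)$. It follows that $\FT$ has a pure minimizer if and only if $g(T)=g(0)$, where
\[
g(T):=i_{M,T}-T\beta(M)=\inf_{\rho\in\A_M}\big(\EH[\rho]-T\,b[\rho]\big)\,,\qquad b[\rho]:=\beta(M)-\tr\beta(\rho)\,.
\]
By Lemma~\ref{entropy}(a), $b$ vanishes on pure states and is positive on mixed ones. Thus the continuous function $g$ is non-increasing and tends to $-\infty$. Hence $\{T:g(T)=g(0)\}=[0,T_c]$ with $T_1\le T_c<\infty$.

If $\rho$ is a minimizer at some $T<T_c$, then $g(T)=g(T_c)\le g(T)-(T_c-T)\,b[\rho]$. So $b[\rho]=0$ and $\rho$ is pure.
\end{proof}

\section{Bounds on the maximal temperature}\label{sec:max}

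Theorem~\ref{main}(iv) is a special case of the following estimate.

\begin{proposition}\label{Tmax}
Let $\Lambda:=M^{4/3}\sup_{0<s\le M}s^{5/3}/\beta(s)\in(0,\infty]$. Then $c\,\Lambda\le T^*\le\frac34\,\Lambda$, where $c>0$ is a universal constant.
\end{proposition}

Up to its constant, inequality \eqref{53} below can be derived from the form of the Lieb--Thirring inequality in \cite{LP}. We obtain it by filling the levels of hydrogen, in the spirit of L\'evy-Leblond \cite{LL}.

\begin{proof}
\emph{Upper bound.} Let $z>0$ and $y\in\R^3$. The negative spectrum of $-\Delta-2z\,|\cdot-y|^{-1}$ consists of the eigenvalues $-z^2/N^2$, $N\ge1$, with multiplicity $N^2$. List the corresponding orthonormal eigenfunctions $\phi_1,\phi_2,\dots$ by increasing eigenvalue. Since $1+4+\dots+N^2\le N^3$,
\begin{equation}\label{hydrogen}
-\Delta-2z\,|\cdot-y|^{-1}\ge-z^2\sum_{l\ge1}l^{-2/3}\,\proj{\phi_l}\,.
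\end{equation}
Given $\rho\in\A_M$, let $\sigma_j=\sum_{k\ge j}\lambda_k\,\proj{\psi_k}$. The numbers $s_l=\langle\phi_l,\sigma_j\phi_l\rangle$ lie in $[0,\lambda_j]$ and have sum at most $M$. Under these constraints, $\sum_ll^{-2/3}s_l$ is largest when the first indices are filled first. Testing \eqref{hydrogen} against $\sigma_j$ and using $\K[\sigma_j]\le\K[\rho]$ therefore gives
\[
2z\,V_{\sigma_j}(y)\le\K[\rho]+z^2\lambda_j\int_0^{M/\lambda_j}t^{-2/3}\,\D t=\K[\rho]+3\,z^2M^{1/3}\lambda_j^{2/3}\,.
\]
Optimizing in $z$, we find $V_{\sigma_j}\le(3\,\K[\rho])^{1/2}M^{1/6}\lambda_j^{1/3}$. By the symmetry of the Coulomb kernel, $\Q[\rho]\le\sum_j\lambda_j\int V_{\sigma_j}|\psi_j|^2\,\D x$. By the Cauchy--Schwarz inequality, $\sum_j\lambda_j^{4/3}\le(M\tr\rho^{5/3})^{1/2}$. Hence
\begin{equation}\label{53}
\Q[\rho]\le\big(3\,M^{4/3}\,\K[\rho]\,\tr\rho^{5/3}\big)^{1/2}\le\K[\rho]+\tfrac34\,M^{4/3}\tr\rho^{5/3}\,.
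\end{equation}
If $\Lambda<\infty$, this gives $\FT[\rho]\ge(T-\frac34\Lambda)\tr\beta(\rho)$, and so $T^*\le\frac34\Lambda$.

\emph{Lower bound.} Fix a normalized $\varphi\in C_c^\infty((0,1)^3)$. Take $N$ translates $\varphi_j$ with disjoint supports in a cube of side $2N^{1/3}$, and let $\rho=s\sum_j\proj{\varphi_j}$ with $s=M/N$. Then $\K[\rho]=M\,\|\nabla\varphi\|_{L^2}^2$ and $\Q[\rho]\ge M^2/(8N^{1/3})$. Minimizing \eqref{dilation} in $\lambda$ gives, for a universal $c_0>0$,
\begin{equation}\label{trial}
i_{M,T}\le TN\beta(s)-c_0\,M^3N^{-2/3}=N\,\big(T\beta(s)-c_0\,M^{4/3}s^{5/3}\big)\,.
\end{equation}
Thus $T^*\ge c_0\,M^{4/3}s^{5/3}/\beta(s)$ whenever $s=M/N$. Every interval $[r/2,r]$ with $0<r\le M$ contains such an $s$, and $\beta$ is increasing. So the bound holds with $c=2^{-5/3}c_0$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Concluding remarks}\label{sec:concl}

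Letting $N\to\infty$ in \eqref{trial} shows that $i_{M,T}\le0$ for all $T$. It follows that $T_c\le T^*$; we do not claim that this inequality is strict. It also follows that there is no minimizer for $T>T^*$, since then $\FT[\rho]>\mathcal F_{T^*}[\rho]\ge0$ on $\A_M$.

Finally, we show that Theorem~\ref{main}(iii) cannot be improved at $T=T_c$. Only here do we use Lieb's theorem \cite{Lieb}: among pure states of a given mass, the minimizer of $\EH$ is unique up to translations.

\begin{proposition}\label{coexist}
Let $M=1$ and $\beta(s)=s-\kappa^{-1}\arctan(\kappa s)$ with $\kappa>0$. Then ($\beta$1)--($\beta$3) hold. If $\kappa$ is large enough, $\mathcal F_{T_c}$ has both a pure and a mixed minimizer.
\end{proposition}

\begin{proof}
The function $\beta'(s)=\kappa^2s^2/(1+\kappa^2s^2)$ is strictly increasing. Also $\beta'(s)/s^2$ is decreasing, so $\beta(s)\ge s\,\beta'(s)/3$. This gives ($\beta$1)--($\beta$3). Moreover,
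\[
\beta(s)\le\kappa^2s^3/3\,,\qquad\beta''(1)=2\,\beta'(1)/(1+\kappa^2)\,.
\]
By Proposition~\ref{Tmax}, $T^*=\infty$, so there is a mixed minimizer for every $T>T_c$.

Let $\rho_0=\proj{\psi_1}$ minimize $\EH$ and set $e_j=e_j(\rho_0)$. These objects do not depend on $\kappa$, and $H_{\rho_0}\psi_1=e_1\psi_1$ by Proposition~\ref{EL}. Suppose that all minimizers of $\mathcal F_{T_c}$ are pure. They are then translates of $\rho_0$, and Lemma~\ref{gap} with $T_k\downarrow T_c$ gives
\[
e_1<e_2<0\qquad\text{and}\qquad T_0:=(e_2-e_1)/\beta'(1)\le T_c\,.
\]
In particular, $\rho_0$ minimizes $\mathcal F_{T_0}$.

Choose a real normalized eigenfunction $\psi_2$ of $H_{\rho_0}$ for $e_2$, independently of $\kappa$, and let $w=|\psi_2|^2-|\psi_1|^2$. Since $\psi_1$ is real up to a phase, and a real function has the same energy as its modulus, $w=0$ would imply $e_1=e_2$. The Coulomb kernel is positive definite, so
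\[
d:=\frac12\iint\frac{w(x)\,w(y)}{|x-y|}\,\D x\,\D y>0\,.
\]
For $\gamma_t=(1-t)\,\proj{\psi_1}+t\,\proj{\psi_2}$ we obtain, as $t\downarrow0$,
\begin{align*}
0\le\mathcal F_{T_0}[\gamma_t]-\mathcal F_{T_0}[\rho_0]
&=(e_2-e_1)\,t-d\,t^2+T_0\,\big(\beta(1-t)+\beta(t)-\beta(1)\big)\\
&=\Big(\frac{e_2-e_1}{1+\kappa^2}-d\Big)\,t^2+O(t^3)\,.
\end{align*}
Hence $1+\kappa^2\le(e_2-e_1)/d$. For larger $\kappa$ there is therefore a mixed minimizer at $T_c$, and a pure one exists by Theorem~\ref{main}(iii).
\end{proof}

The argument given for $T=T_c$ in \cite[Section 5]{ADS} relies on the inequality $\beta(M)\le\tr\beta(\rho)$, which fails for mixed states by Lemma~\ref{entropy}(a). We do not know whether coexistence at $T_c$ can occur for a power $\beta(s)=s^p$.

\end{document}
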